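\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Spec}{\operatorname{Spec}}

\title{Generic algebraicity and definable flat bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bakker and Mullane that a local system with norm one eigenvalues at infinity defines an algebraic vector bundle in the $\R_{\an,\exp}$-definable category. The base may be any algebraic space, singular or non-reduced. The main step is to show that algebraicity of a definable vector bundle can be tested generically on closed subschemes.
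\end{abstract}

\maketitle

\section{Introduction}

Solutions of algebraic differential equations are rarely algebraic, but they are often tame. Near a regular singularity they are built from meromorphic functions, logarithms and powers $q^a$, and when the exponents $a$ are real all of these are definable on sectors in the o-minimal structure $\R_{\an,\exp}$. Period integrals are the standard example. The condition on the exponents can be read off from the monodromy.

\begin{defn}\label{normone}
A complex local system $V$ on an algebraic space $X$ has \emph{norm one eigenvalues at infinity} if there are a resolution $X'\to X_\red$ and a log smooth compactification $(Y',D')$ of $X'$ such that the monodromy of the pullback of $V$ around each component of $D'$ has all its eigenvalues on the unit circle.
\end{defn}

The definable analytic space $X^\df$ of \cite{BBT} has a finite cover by simply connected definable open sets. The locally constant transition matrices of $V$ on such a cover define a vector bundle $\V=\O_{X^\df}\otimes_\C V$ with flat connection $\nabla=d\otimes 1$, whose formation commutes with pullback. An \emph{algebraic structure} on a definable coherent sheaf $\F$ is a coherent sheaf $F$ on $X$ together with an isomorphism $F^\df\cong\F$. We call $\F$ \emph{algebraic} if it has one. The aim of this note is a simpler proof of the following.

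\begin{thm}[Bakker--Mullane {\cite[Theorem 1.2]{BM}}]\label{main}
Let $V$ be a local system with norm one eigenvalues at infinity on a complex algebraic space $X$. Over $\R_{\an,\exp}$, the sheaf $\V$ has an algebraic structure $E$, unique up to unique isomorphism, and $\nabla$ comes from an algebraic connection on $E$ with regular singularities.
\end{thm}

As usual, regularity means that the pullback to every smooth curve is regular.

The proof in \cite{BM} first compares the definable and analytic categories on compact spaces, and then constructs Deligne's extension in the definable category. It reaches a general $X$ by blowing up, forming pushouts with thickenings of the center, and taking proper direct images inside a Noetherian induction. For smooth $X$, Esnault and Kerz \cite[\S4]{EK1} present the argument as a direct computation on sectors, and they also prove a converse. That computation does not cover singular or non-reduced spaces.

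We show that the general case follows from the computation on sectors with very little geometry. A definable holomorphic function has at worst poles along a hypersurface, so a torsion-free definable coherent sheaf on $\A^n$ which is generically algebraic is algebraic. Primary decomposition and Noether normalization turn this into a criterion on any affine scheme (Proposition \ref{generic}). The criterion allows us to discard the singular locus instead of resolving it and descending. None of the three steps of \cite{BM} listed above is then needed. In particular we only take direct images along finite maps; along projective maps, definable direct images need not be coherent in general \cite{EK2}.

What is new here is the criterion and its use. The computation on sectors and the retraction of a thickening onto a smooth reduced scheme both come from \cite{BM}. The absence of essential singularities for definable functions goes back to Peterzil and Starchenko \cite{PS}. As in \cite{BM}, we rely on Deligne's canonical extension and on classical and definable GAGA.

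\subsection*{Notation}
Schemes and algebraic spaces are separated and of finite type over $\C$, and local systems have finite rank. We write $g^*$ and $g_*$ also for the functors attached to $g^\df$. Restriction of a coherent sheaf to a subscheme means pullback as an $\O$-module.

\section{Generically algebraic vector bundles}

In this section the o-minimal structure is any one containing $\R_\an$. Sheaves on $X^\df$ are sheaves for finite covers by definable open sets, and their stalks at points agree with those of their analytifications. We use three foundational results from \cite{BBT}.
\begin{enumerate}
\item[(A)] Analytification of definable coherent sheaves is exact and faithful \cite[Theorem 2.27]{BBT}. Hence injectivity and surjectivity of maps between them can be checked on stalks.
\item[(B)] The direct image of a definable coherent sheaf under a finite morphism is coherent \cite[Proposition 2.52]{BBT}.
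\item[(C)] (Definable GAGA.) The functor $F\mapsto F^\df$ is exact and fully faithful, and coherent subsheaves and quotients of algebraic sheaves are algebraic \cite[Theorem 3.1]{BBT}.
\end{enumerate}
Pullback commutes with $(-)^\df$, so it preserves algebraicity. So does direct image under a finite morphism $\pi$, and in fact
\begin{equation}\label{finite}
\F\text{ is algebraic}\iff \pi_*\F\text{ is algebraic}.
\end{equation}
Indeed, $\pi_*\F$ is coherent with stalks $(\pi_*\F)_s=\bigoplus_{\pi(x)=s}\F_x$. Thus $(\pi_*F)^\df\to\pi_*(F^\df)$ is an isomorphism on stalks, by the corresponding analytic statement \cite[XII.4.2]{SGA1}, which gives one implication. The map $\pi^*\pi_*\F\to\F$ is surjective on stalks, which by (C) gives the other.

The goal of the section is the following criterion.

\begin{prop}\label{generic}
Let $X$ be an affine scheme and $\E$ a locally free coherent sheaf on $X^\df$. Suppose that every irreducible closed subscheme $Z\subset X$, reduced or not, has a nonempty open subscheme on which $\E$ is algebraic. Then $\E$ is algebraic.
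\end{prop}

We need two lemmas about affine space. The first is a version of the principle of \cite{PS} mentioned above.

\begin{lemma}\label{poles}
Let $W\subset\C^n$ be a definable open set, $f$ a nonzero polynomial, and $h$ a definable holomorphic function on $W_f=W\setminus\{f=0\}$. Then for some $N$, the function $f^Nh$ extends to a definable holomorphic function on $W$.
\end{lemma}

\begin{proof}
The sets $\ell\cap h^{-1}(c)$, for $\ell$ a complex affine line and $c\in\C$, form a definable family. By o-minimality \cite[Chapter 3]{vdD} there is an $N$ such that each has at most $N$ isolated points. If $\ell\not\subset\{f=0\}$, then at the zeros of $f$ on $\ell\cap W$ the function $h|_\ell$ has no essential singularity, by Picard's theorem. It has no pole of order $k>N$ either, since near such a pole it would take every large value at $k$ points. So $f^Nh$ extends holomorphically to $\ell\cap W$.

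Given $a\in W$, choose a closed disk $\Delta\subset W$ centered at $a$ in a complex line, such that $f$ has no zero on $\partial\Delta$. For a small closed ball $B$ around $0$, we have $B+\Delta\subset W$, and $K=B+\partial\Delta$ is a compact subset of $W_f$. The maximum principle on the disks $b+\Delta$, for $b\in B$, bounds $|f^Nh|$ on $(a+B)\cap W_f$ by its maximum on $K$. By Riemann's extension theorem, $f^Nh$ extends holomorphically to $W$. The graph of the extension is the closure in $W\times\C$ of the graph of $f^Nh$, so it is definable.
\end{proof}

\begin{lemma}\label{affine}
Let $\F$ be a coherent sheaf on $(\A^n)^\df$ on which every nonzero polynomial acts injectively. If $\F$ is algebraic on a nonempty Zariski open set, then $\F$ is algebraic.
\end{lemma}

\begin{proof}
An algebraic coherent sheaf is generically free, so there are a nonzero polynomial $f$ and an isomorphism $\varphi:\F|_U\to\O_{U^\df}^m$ over $U=\{f\neq0\}$. On each member of some finite definable open cover of $\C^n$, the sheaf $\F$ is generated by finitely many sections. By Lemma \ref{poles} there is one $N$ such that $f^N\varphi(s)$ extends across $\{f=0\}$ for all these generators $s$. Such extensions are unique, and any section of $\F$ is a combination of the generators on a finite cover of its domain. Therefore $f^N\varphi$ extends to a map
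\[\psi:\F\to\O_{(\A^n)^\df}^m.\]
Its kernel is coherent and supported on $\{f=0\}$, so by the analytic Nullstellensatz each stalk of the kernel is killed by a power of $f$. As $f$ acts injectively, $\psi$ is injective, and $\F$ is algebraic by (C).
\end{proof}

\begin{proof}[Proof of Proposition \ref{generic}]
Write $X=\Spec A$, take a primary decomposition $0=\mathfrak q_1\cap\dots\cap\mathfrak q_k$ in $A$, and let $\iota_j:\Spec A/\mathfrak q_j\to X$ be the inclusions. Definabilizing the injection $A\to\bigoplus_jA/\mathfrak q_j$ and tensoring with the locally free sheaf $\E$ gives an injection
\[\E\hookrightarrow\bigoplus_j\iota_{j*}\iota_j^*\E.\]
By (C) and \eqref{finite} it suffices to treat each $\iota_j^*\E$. We may thus assume that $X$ is irreducible and that every zero divisor of $A$ is nilpotent.

Let $\pi:X\to\A^n$ be a Noether normalization. A nonzero polynomial is not nilpotent in $A$, hence not a zero divisor. It therefore acts injectively on $\O_{X^\df}$, on $\E$, and on $\pi_*\E$. By hypothesis $\E$ is algebraic away from a closed subset $S\subset X$ of dimension less than $n$. By \eqref{finite}, $\pi_*\E$ is algebraic on the nonempty open set $\A^n\setminus\pi(S)$. Lemma \ref{affine} shows that $\pi_*\E$ is algebraic, and then so is $\E$, by \eqref{finite} again.
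\end{proof}

\section{Proof of Theorem \ref{main}}

We now work over $\R_{\an,\exp}$, and begin by recalling Deligne's extension \cite[II.5]{Del}. Let $Y$ be a smooth projective variety, $D$ a simple normal crossings divisor, and $L$ a local system on $T=Y\setminus D$. Then $\O_{T^\an}\otimes_\C L$ extends to a holomorphic vector bundle $\overline E$ on $Y$ with logarithmic connection. By Serre's GAGA theorem \cite{Serre}, $\overline E$ and its connection are algebraic. On a coordinate polydisk where $D=\{q_1\cdots q_k=0\}$, a holomorphic frame of $\overline E$ is
\begin{equation}\label{frame}
v\cdot q_1^{N_1}\cdots q_k^{N_k}.
\end{equation}
Here $v$ is a multivalued flat frame, and the $N_j$ are commuting constant matrices such that $e^{-2\pi iN_j}$ is the monodromy of $v$ around $q_j=0$.

The next proposition is the smooth case of the theorem. Its proof is that of \cite[Lemma 3.2]{BM}, in the direct form given in \cite[\S4]{EK1}.

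\begin{prop}\label{smooth}
Let $X$ and $V$ be as in Theorem \ref{main}, and let $g:T\to X$ be a morphism from a smooth quasi-projective variety. Then $g^*(\V,\nabla)$ is the definabilization of an algebraic flat bundle with regular singularities.
\end{prop}

\begin{proof}
Choose a projective compactification $(Y,D)$ of $T$ as above, and put $L=g^{-1}V$. We first check the standard fact that the monodromy of $L$ around a component of $D$ has eigenvalues of norm one. By cutting with a curve transverse to that component at a general point, we may assume for this purpose that $Y$ is a curve. Let $X'$ and $(Y',D')$ be as in Definition \ref{normone}. Since $X'\to X$ is surjective and $Y'$ is proper, there are a finite cover $\widetilde Y\to Y$ by a smooth curve and a map $\widetilde Y\to Y'$ which generically lifts $g$ to $X'$. A small loop around a point above $y\in D$ maps into the complement of $D'$ in a polydisk. Its monodromy is therefore a product of commuting matrices with eigenvalues of norm one. It is also a positive power of the monodromy around $y$, which proves the fact.

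Now let $\overline E$ be Deligne's extension of $L$. By what we have just shown, the $N_j$ in \eqref{frame} have real eigenvalues. Near any $y\in Y$, choose an algebraic frame $e$ of $\overline E$ and algebraic local coordinates $q$ adapted to $D$. On a small polydisk $P$ around $y$ we have
\[e=v\cdot q_1^{N_1}\cdots q_k^{N_k}\cdot H\]
with $H$ an invertible holomorphic matrix. After shrinking $P$, the matrix $H$ is $\R_\an$-definable. Cover $P\setminus D$ by finitely many products of sectors and disks. On each, the entries of $q_j^{N_j}$ are polynomials in the functions
\[\log q_j=\log|q_j|+i\arg q_j\qquad\text{and}\qquad q_j^a=e^{a\log|q_j|}\,e^{ia\arg q_j}\quad(a\in\R),\]
and these are definable because $\arg q_j$ is bounded. Finitely many such $P$ cover $Y$. So on a finite definable open cover of $T$, the matrices relating algebraic and flat frames are definable. This says that the horizontal isomorphism $(\overline E|_T)^\an\cong\O_{T^\an}\otimes_\C L$ comes from an isomorphism $(\overline E|_T)^\df\cong g^*\V$.
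\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Uniqueness is the full faithfulness in (C). For existence, let $u:X_1\to X$ be an \'etale surjection from an affine scheme. We apply Proposition \ref{generic} to $u^*\V$. Let $Z\subset X_1$ be an irreducible closed subscheme, and choose a nonempty affine open $Z_0\subset Z$ whose reduction $T$ is smooth. By the infinitesimal lifting property, the identity of $T$ extends to a retraction $r:Z_0\to T$. Since $r$ is the identity on points, the pullback of $V$ to $Z_0$ is $r^{-1}$ of its pullback to $T$. Hence
\[(u^*\V)|_{Z_0}\cong r^*\big((u^*\V)|_T\big),\]
which is algebraic by Proposition \ref{smooth}. Thus $u^*\V\cong E_1^\df$ for a coherent sheaf $E_1$ on $X_1$.

By full faithfulness, the descent datum of $u^*\V$ on $X_1\times_XX_1$ comes from a descent datum on $E_1$, so $E_1$ descends to a coherent sheaf $E$ on $X$. The isomorphism $u^*E^\df\cong u^*\V$ descends too, because $u^\df$ has sections over a finite definable open cover of $X^\df$, by the construction of $X^\df$ in \cite[\S2]{BBT}. So $E$ is an algebraic structure on $\V$. It is locally free because $E^\an$ is.

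If $s$ is an algebraic section of $E$ over an affine \'etale chart, then $\nabla s$ is a definable section of $(\Omega_X\otimes E)^\df$ over that chart, and so is algebraic by full faithfulness. Hence $\nabla$ is algebraic. Finally, for any morphism $g:T\to X$ from a smooth quasi-projective variety, $g^*E$ is an algebraic structure on $g^*\V$. By uniqueness it is the one given by Proposition \ref{smooth}, and the two connections agree since both are induced by $g^*\nabla$. Therefore $(E,\nabla)$ has regular singularities.
\end{proof}

We end with an example showing that non-reduced subschemes cannot be omitted from Proposition \ref{generic}. This is why the retraction $r$ is needed.

\begin{eg}
Work over $\R_\an$ and let $X=\Spec\C[q^{\pm1},\epsilon]/(\epsilon^2)$. Let $\E$ be the definable line bundle with locally constant transition functions in $1+\C\epsilon$ and monodromy $1+\epsilon$. It is trivial on $X_\red$, and hence on every reduced subscheme. If $\E$ were algebraic it would be trivial, as $\operatorname{Pic}X=0$. In a flat frame, a trivializing section would read $a(1+\epsilon h)$, where $a$ is single-valued and $h$ has definable branches and changes by $\pm1$ around the origin. By (C), $dh/dq$ would be a Laurent polynomial, with nonzero residue. Then $\log$ would be definable on $\R_{>0}$, which is false in $\R_\an$ \cite{vdD86}.
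\end{eg}

\end{document}
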